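\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\Cspn}{Cspn}
\DeclareMathOperator{\ord}{ord}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\G}{\mathcal G_{L,p}}
\newcommand{\T}{{\tilde T}}
\newcommand{\E}{{\mathcal E}}

\begin{document}

\title[Linear relations between representations]{A short proof of linear relations between representations of ternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a positive definite ternary $\z$-lattice with integral norm, whose form over $\z_p$ is $x_1x_2+\epsilon x_3^2$ for a unit $\epsilon$. Let $\G(m)$ be the genus that has the form $x_1x_2+\epsilon p^mx_3^2$ at $p$ and agrees with $L^{p^m}$ at the other primes. Ju, Lee and Oh proved that for $T\in\G(m)$ with $m\le2$, the number $r(n,T)$ is a linear combination of the numbers $r(pn,S)$ and $r(p^3n,S)$ with $S\in\G(m+1)$, up to an explicit extra term, provided that $p\mid n$ when $m=2$. We give a short proof by sorting representations according to the $p$-adic orders of $x_1$ and $x_2$. One counting identity covers all three cases and every prime. It also extends the theorem to every $m$, for $n$ divisible by $p^{m-1}$.
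\end{abstract}

\maketitle

\section{Introduction}

Given a positive definite ternary quadratic form $f$ with integer coefficients, let $r(n,f)$ be the number of $x\in\z^3$ with $f(x)=n$. These numbers are rarely available in closed form, and much of what is known about them comes from linear relations. The Minkowski--Siegel formula evaluates their weighted mean over a genus, and Hecke operators relate $r(p^2n,f)$ to the representations of $n$ by the forms in the genus of $f$ (see \cite{e}). Other relations connect different genera. The identities of Berkovich and Jagy \cite{bj} are of this kind. So is the relation given by the Watson transformation at a prime where the unimodular Jordan component of $f$ is anisotropic. Ju, Lee and Oh \cite{jlo} found a substitute for it in the isotropic case, and their theorem is the subject of this article.

We use the language of lattices, with the notation of \cite{om}. All $\z$-lattices are ternary and positive definite. We write $M^a$ for the lattice $M$ with its quadratic map $Q$ multiplied by $a$, and $o(M)$ for the order of its isometry group. The mean of the representation numbers over a spinor genus is
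$$
r(n,\spn(M))=\Bigg(\sum_{[K]\in\spn(M)}\frac1{o(K)}\Bigg)^{-1}\sum_{[K]\in\spn(M)}\frac{r(n,K)}{o(K)}.
$$

Fix a lattice $L$ with $Q(L)\subset\z$ and a prime $p$, possibly $2$, such that $L_p$ has the form $x_1x_2+\epsilon x_3^2$ with $\epsilon\in\z_p^\times$. For $m\ge0$, the genus $\G(m)$ consists of the lattices $T$ with
$$
T_p\simeq\begin{pmatrix}0&\frac12\\ \frac12&0\end{pmatrix}\perp\langle\epsilon p^m\rangle,\qquad T_q\simeq(L^{p^m})_q\quad(q\ne p).
$$
Let $T\in\G(m)$, and let $S\in\G(m+1)$ represent $T^p$. Then $S$ has exactly two sublattices of index $p$ with norm in $p\z$. One is a copy of $T^p$, and we call the other $\T^p$. We shall prove that there are rational numbers $a_i,b_i$ such that
\begin{equation}\label{main}
r(n,T)=\sum_{[S_i]}\big(a_i\,r(pn,S_i)+b_i\,r(p^3n,S_i)\big)+\E(n)\qquad\text{for all }n\in p^{m-1}\z,
\end{equation}
where
\begin{equation}\label{extra}
\E(n)=\tfrac12\big(r(n,\spn(T))-r(n,\spn(\T))\big).
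\end{equation}
The sum runs over the classes in a union $\Cspn(S)$ of at most two spinor genera of $\G(m+1)$. The two spinor genera in \eqref{extra} coincide, so that the extra term disappears, exactly when $m$ is odd or $\G(0)$ and $\G(1)$ have equally many spinor genera.

For $m=0,1,2$ this is the main result of \cite{jlo} (Theorems 4.3, 4.5, 4.7 and 4.9, with the criterion from Theorem 3.9). Results of that paper have since been used in \cite{kkv} and \cite{ko}, but we know of no second proof of the theorem. For $m\ge3$, formula \eqref{main} appears to be new. The coefficients are in general not unique. Ours are explicit, but they need not be those of \cite{jlo}; for $m=1$ we obtain a closed formula with only one nonzero $b_i$.

The proof in \cite{jlo} classifies several families of sublattices, counts representations over the fibres of the Watson transformation, and carries out a separate elimination for each $m$. It also studies a graph on the classes of $\G(m)$ by lifting paths from level $m-2$ to level $m$. None of these steps is needed here. A single partition of the representations by $S$ (Proposition \ref{partition}) expresses $r(n,T)+r(n,\T)$ in the required form. A subgroup argument that does not depend on $m$ (Proposition \ref{walk}) describes the graph. Alternating sums along walks then give \eqref{main}.

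Several ingredients are not new. The graph is that of \cite{jlo}, and Lemma \ref{slice} is a one-sided version of Propositions 4.1 and 4.2 there, which we prove directly. Sorting solutions by the divisibility of their coordinates is familiar from the computation of local densities \cite{h}. Connecting classes by strong approximation is Kneser's method \cite{k}; see \cite{sp1} and \cite{bh} for $m=0$, and \cite{ac} for quaternion orders. Conjugating small unipotent elements by a diagonal one, as in Proposition \ref{walk}, is a standard device for $p$-adic groups. Finally, we were guided by the description of Eichler orders as paths in the Bruhat--Tits tree, although the proofs do not use it.

Section 2 contains the counting and Section 3 treats the graph. Section 4 proves \eqref{main}, together with relations valid for arbitrary $n$. Throughout, $\ord$ is the $p$-adic order and $\ord0=\infty$.

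\section{A partition of representations}

Let $T\in\G(m)$, $W=\q T$ and $\delta=\epsilon p^m$. A basis $e_1,e_2,e_3$ of $T_p$ is called \emph{standard} if, in its coordinates,
$$
Q(x)=x_1x_2+\delta x_3^2 .
$$
Fix such a basis. The lattices that we construct on $W$ agree with $T$ at every prime $q\ne p$, and $[y_1,y_2,y_3]$ denotes the one with basis $y_1,y_2,y_3$ at $p$. The group $O^+(W_p)$ acts on these lattices by changing only the localization at $p$. For $i\in\z$, put
$$
T_i=[p^ie_1,\,p^{-i}e_2,\,e_3],\qquad U_i=T_i+T_{i+1}=[p^ie_1,\,p^{-i-1}e_2,\,e_3].
$$
Then $T_0=T$, $T_i\in\G(m)$ and $U_i^p\in\G(m+1)$.

\begin{lem}\label{basis}
The only sublattices of $U_0$ of index $p$ with integral norm are $T_0$ and $T_1$. If $S\in\G(m+1)$ represents $T^p$, then $S\simeq U_0^p$ for a suitable standard basis of $T_p$.
\end{lem}

\begin{proof}
Suppose that $U^p\in\G(m+1)$, and let $y_1,y_2,y_3$ be a basis of $U_p$ in which $pQ=z_1z_2+p\delta z_3^2$. On a sublattice with integral norm we have $p\mid z_1z_2$. A group is not a union of two proper subgroups, so either $p\mid z_1$ throughout or $p\mid z_2$ throughout. If the index is $p$, the sublattice therefore has the basis $py_1,y_2,y_3$ or $y_1,py_2,y_3$ at $p$, and both bases are standard. This proves the first claim. For the second, regard $T$ as a sublattice of $U=S^{1/p}$. Its index is $p$, by comparison of discriminants. After interchanging $y_1$ and $y_2$ if necessary, we may take $(e_1,e_2,e_3)=(y_1,py_2,y_3)$.
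\end{proof}

From now on we may thus assume that $S=U_0^p$ and $\T=T_1$. For $s\in\q_p$, define rotations of $W_p$ by
\begin{align*}
\tau(x)&=(px_1,\ p^{-1}x_2,\ x_3),\\
E_s(x)&=(x_1,\ x_2-2\delta sx_3-\delta s^2x_1,\ x_3+sx_1),\\
F_s(x)&=(x_1-2\delta sx_3-\delta s^2x_2,\ x_2,\ x_3+sx_2).
\end{align*}
We have $T_i=\tau^iT$ and $U_i=\tau^iU_0$, and the Eichler transformations $E_s,F_s$ preserve $T$ when $s\in\z_p$. Put
$$
A_i(n)=\sum_{s=0}^{p-1}r(n,\tau^iE_sU_{-1}),\qquad B_i(n)=\sum_{s=0}^{p-1}r(n,\tau^iF_sU_0).
$$

We shall sort the vectors in the set
$$
X(n)=\{x\in\z[1/p]\,T:\ Q(x)=n,\ x_3\in\z_p\}.
$$
Such a vector lies in $[p^ie_1,p^je_2,e_3]$ if and only if $\ord x_1\ge i$ and $\ord x_2\ge j$. Since $x_1x_2=n-\delta x_3^2$, it satisfies
\begin{equation}\label{ineq}
\ord x_1+\ord x_2\ge\min(\ord n,\,m).
\end{equation}
Let $\alpha_i(n)$ be the number of $x\in X(n)$ with $\ord x_1=i$, and let $\beta_i(n)$ be the number with $\ord x_2=-i$.

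\begin{lem}\label{slice}
For $n\in p^{-1}\z$ and $i\in\z$,
\begin{align}
\alpha_i(n)&=r(n,U_i)-r(n,T_{i+1}),&\beta_i(n)&=r(n,U_{i-1})-r(n,T_{i-1}),\label{s1}\\
\alpha_i(p^2n)&=A_i(n)-p\,r(n,T_i),&\beta_i(p^2n)&=B_i(n)-p\,r(n,T_i).\label{s2}
\end{align}
\end{lem}

\begin{proof}
We may replace the basis by its image under $\tau^i$, and we may interchange its first two vectors. So it suffices to treat $\alpha_0$.

If $x\in X(n)$ and $x_1$ is a unit, then $\ord x_2\ge-1$ by \eqref{ineq}. Hence $\alpha_0(n)$ counts the vectors of norm $n$ in $U_0\setminus T_1$, which is \eqref{s1}.

Again by \eqref{ineq}, $\alpha_0(p^2n)$ counts the $x\in T$ of norm $p^2n$ for which $x_1$ is a unit. Sort them by the residue $s\in\{0,\dots,p-1\}$ of $x_3/x_1$ modulo $p$. Since $p\mid Q(x)$, those with residue $s$ are exactly the vectors of norm $p^2n$ in $T$ that are congruent modulo $pT_p$ to a unit multiple of $(1,-\delta s^2,s)=E_se_1$. Now
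$$
(E_sU_{-1})_p=T_p+\z_p\,p^{-1}E_se_1,
$$
so this condition says that $x/p\in E_sU_{-1}\setminus T$. There are $r(n,E_sU_{-1})-r(n,T)$ such vectors, and summing over $s$ gives \eqref{s2}.
\end{proof}

\begin{prop}\label{partition}
Let $m=k+l$ with $k,l\ge0$, and let $n\in p^{m-1}\z$. Then
$$
r(p^2n,U_0)-\sum_{i=0}^{k}\alpha_i(p^2n)-\sum_{j=0}^{l}\beta_{1-j}(p^2n)
=r(n,U_0)-\sum_{i=0}^{k-1}\alpha_i(n)-\sum_{j=0}^{l-1}\beta_{1-j}(n).
$$
\end{prop}

\begin{proof}
For $x$ in $X(n)$ or $X(p^2n)$, write $i=\ord x_1$ and $j=1+\ord x_2$. Then $x\in U_0$ if and only if $i,j\ge0$. Moreover, $\alpha_i$ counts the vectors with a given $i$, and $\beta_{1-j}$ those with a given $j$.

On $X(n)$ we have $i+j\ge k+l$ by \eqref{ineq}. So $i<k$ forces $j>l$, and $j<l$ forces $i>k$. The sets subtracted on the right side are therefore disjoint subsets of $U_0$, and what remains is
$$
Y=\{x\in X(n):\ i\ge k,\ j\ge l\}.
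$$
On $X(p^2n)$ we have $i+j\ge k+l+1$, so in the same way the left side counts
$$
Y'=\{x\in X(p^2n):\ i\ge k+1,\ j\ge l+1\}.
$$
Clearly $pY\subset Y'$. If $x\in Y'$, then $p^{m+1}$ divides $p^2n-x_1x_2=\delta x_3^2$. Hence $p\mid x_3$ and $x/p\in Y$. Thus $Y'=pY$.
\end{proof}

\section{Walks and spinor genera}

Two lattices are called \emph{adjacent} if they are $\sigma T$ and $\sigma\T$ for some $\sigma\in O^+(W_p)$. This relation is symmetric, because the rotation $x\mapsto(px_2,p^{-1}x_1,-x_3)$ interchanges $T$ and $\T$. Section 2 applies to each adjacent pair, with the basis $\sigma e_1,\sigma e_2,\sigma e_3$. A \emph{walk} of length $d$ is a sequence $K_0,\dots,K_d$ in which consecutive lattices are adjacent. Let $\Cspn(T)$ be the set of lattices isometric to some $\sigma T$, and define $\Cspn(S)$ in the same way.

To compute the spinor norm $\theta$, identify $W_p$ with the matrices of trace zero by
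$$
x=\begin{pmatrix}x_3&x_2/\delta\\ x_1&-x_3\end{pmatrix},\qquad Q(x)=-\delta\det x.
$$
The symmetry with respect to $y$ is $x\mapsto-yxy^{-1}$, and a rotation is a product of two symmetries. So every rotation is conjugation by some $g\in GL_2(\q_p)$, unique up to scalars, and its spinor norm is $\det g$ modulo squares. Conjugation by $\left(\begin{smallmatrix}1&0\\0&c\end{smallmatrix}\right)$ is the map $x\mapsto(cx_1,c^{-1}x_2,x_3)$, whence
\begin{equation}\label{units}
\theta(\tau)=p\,(\q_p^\times)^2\qquad\text{and}\qquad\z_p^\times\subset\theta(O^+(T_p)).
\end{equation}
The rotations $E_s$ and $F_s$ are conjugation by $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-\delta s&1\end{smallmatrix}\right)$. These matrices generate $SL_2(\q_p)$, so the $E_s$ and $F_s$ generate the kernel $O'(W_p)$ of $\theta$.

\begin{prop}\label{walk}
The classes reached from $T$ by walks of even length are exactly those in $\spn(T)$. The classes reached by walks of odd length are exactly those in $\spn(\T)$. Moreover, $\Cspn(T)=\spn(T)\cup\spn(\T)$.
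\end{prop}

\begin{proof}
By \eqref{units}, every $\sigma\in O^+(W_p)$ lies in $O'(W_p)\,\tau^i\,O^+(T_p)$, where $i\in\{0,1\}$ is the parity of $\ord\theta(\sigma)$. Then $\sigma T\in\spn(T_i)$. Hence every walk from $T$ alternates between $\spn(T)$ and $\spn(\T)$. It remains to show that all their classes are reached.

Let $H$ be the set of $\sigma\in O^+(W_p)$ such that an even walk joins $T$ to $\sigma T$. It is a group, since rotations preserve adjacency. It contains $\tau^2$, and it contains $E_s$ and $F_s$ for $s\in\z_p$. Since
$$
\tau^2E_s\tau^{-2}=E_{s/p^2}\qquad\text{and}\qquad\tau^{-2}F_s\tau^{2}=F_{s/p^2},
$$
it contains all $E_s$ and $F_s$. Thus $O'(W_p)\subset H$.

A class in $\spn(T)$ contains a lattice $K$ such that $K_q=\Sigma_qT_q$ with $\Sigma_q\in O'(W_q)$ for every prime $q$. As $W_p$ is isotropic, the strong approximation theorem \cite[104:4]{om} says that $O'(W)$ is dense in the restricted product of the groups $O'(W_q)$, $q\ne p$. So there is a $\rho\in O'(W)$ with $\rho T_q=K_q$ for all $q\ne p$. Then $K\simeq\sigma T$, where $\sigma=\rho^{-1}\Sigma_p\in O'(W_p)\subset H$. This settles even walks. For odd walks, step from $T$ to $\T$ and apply the same result to $\T$.
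\end{proof}

The classes in $\Cspn(T)$ thus form a connected component of the graph $\mathfrak G_{L,p}(m)$ of \cite{jlo}. As in that paper, we speak of \emph{$O$-type} if $\spn(T)=\spn(\T)$, and of \emph{$E$-type} otherwise.

The following criterion is not needed for the proof of \eqref{main}. Let $J_\q$ be the id\`ele group and $P_D$ its subgroup of positive rationals. Let $J_\q^M$ be the group of id\`eles whose component at each prime $q$ lies in $\theta(O^+(M_q))$. Let $\mathbf j(p)$ be the id\`ele with component $p$ at $p$ and $1$ elsewhere. By \cite[102:7]{om} and its proof, the map $\Sigma M\mapsto\theta(\Sigma)$, for adelic rotations $\Sigma$, identifies the spinor genera in the genus of a ternary lattice $M$ with $J_\q/P_DJ_\q^M$.

\begin{prop}\label{type}
We have $\spn(T)=\spn(\T)$ if and only if $m$ is odd or $\mathbf j(p)\in P_DJ_\q^L$. The last condition holds if and only if $\G(0)$ and $\G(1)$ have equally many spinor genera.
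\end{prop}

\begin{proof}
Since $\T=\tau T$, the two spinor genera are equal if and only if $\mathbf j(p)\in P_DJ_\q^T$. Scaling does not change the spinor norm of a rotation, so $\theta(O^+(T_q))=\theta(O^+(L_q))$ for $q\ne p$. Both assertions therefore follow once we show that $\theta(O^+(T_p))$ is $\q_p^\times$ for odd $m$ and $\z_p^\times(\q_p^\times)^2$ for even $m$. By \eqref{units}, we need only decide whether a spinor norm of odd order occurs.

The product of the symmetries with respect to $e_1-e_2$ and $e_3$ preserves $T_p$ and has spinor norm $-\delta$. This settles odd $m$. For even $m$, the group $O^+(T_p)$ preserves
$$
\{x\in T_p:\ Q(x+y)-Q(x)-Q(y)\in p^{m/2}\z_p\text{ for all }y\in T_p\},
$$
which has the basis $p^{m/2}e_1,p^{m/2}e_2,e_3$. As a $\z_p$-algebra, these three matrices generate a conjugate of $M_2(\z_p)$. The normalizer of $M_2(\z_p)$ is $\q_p^\times GL_2(\z_p)$, and its determinants have even order.
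\end{proof}

\section{Linear relations between representation numbers}

Let $S_1,\dots,S_N$ represent the classes in $\Cspn(S)$. A function of $n$ is called \emph{admissible} if it has the form
$$
\sum_{i=1}^N\big(a_i\,r(pn,S_i)+b_i\,r(p^3n,S_i)\big)\qquad(a_i,b_i\in\q).
$$
We write $\varphi\sim\psi$ if $\varphi-\psi$ agrees with an admissible function on the range of $n$ under consideration. Abbreviate
$$
t_i=r(n,T_i),\quad u_i=r(n,U_i),\quad v_i=r(p^2n,U_i),\quad A_i=A_i(n),\quad B_i=B_i(n).
$$
If $U=\sigma U_0$, then $U^p\in\Cspn(S)$ and $r(n,U)=r(pn,U^p)$. Hence $u_i$, $v_i$, $A_i$ and $B_i$ are admissible, and so are their analogues for any adjacent pair. In particular, $u_0=r(pn,S)$ and $v_0=r(p^3n,S)$.

\begin{lem}\label{rec}
For $n\in p^{-1}\z$ we have
\begin{equation}\label{receq}
r(p^2n,T)-p\,r(n,\T)=v_0-B_1.
\end{equation}
Consequently, $r(n,K)\sim r(n,K')$ whenever an even walk joins $K$ to $K'$.
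\end{lem}

\begin{proof}
Compare the values of $\beta_1(p^2n)$ given by \eqref{s1} and \eqref{s2}. If $K$ and $K'$ are both adjacent to $M$, it follows that $p\,r(n,K)\sim r(p^2n,M)\sim p\,r(n,K')$.
\end{proof}

\begin{prop}\label{edge}
There is an admissible function $h_{T,\T}$ such that
$$
r(n,T)+r(n,\T)=h_{T,\T}(n)\qquad\text{for all }n\in p^{m-1}\z.
$$
For $m\le2$ and such $n$, we have explicitly
\begin{align}
p(t_0+t_1)&=A_0+B_1+u_0-v_0&&(m=0),\label{m0}\\
(3p-1)\,t_0&=A_0+B_1+\frac{(2p-1)B_0-pA_1}{p-1}-v_0&&(m=1),\label{m1}\\
(2p-1)(t_0+t_1)&=A_0+B_0+A_1+B_1-u_0-v_0&&(m=2).\label{m2}
\end{align}
\end{prop}

\begin{proof}
Substituting Lemma \ref{slice} into Proposition \ref{partition}, we obtain
\begin{multline}\label{kl}
p(t_0+t_1)+(p-1)\Bigg(\sum_{i=1}^kt_i+\sum_{j=1}^lt_{1-j}\Bigg)\\
=\sum_{i=0}^kA_i+\sum_{j=0}^lB_{1-j}-\sum_{i=0}^{k-1}u_i-\sum_{j=0}^{l-1}u_{-j}+u_0-v_0 .
\end{multline}
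The choices $(k,l)=(0,0)$ and $(1,1)$ are \eqref{m0} and \eqref{m2}. The choices $(1,0)$ and $(0,1)$ read
\begin{align*}
pt_0+(2p-1)t_1&=A_0+A_1+B_1-v_0,\\
(2p-1)t_0+pt_1&=A_0+B_0+B_1-v_0,
\end{align*}
and eliminating $t_1$ gives \eqref{m1}.

For arbitrary $m$, add the cases $(m,0)$ and $(0,m)$ of \eqref{kl}. Lemma \ref{rec} gives $t_i+t_{1-i}\sim t_0+t_1$, so the result is $\big(2p+(p-1)m\big)(t_0+t_1)\sim0$.
\end{proof}

\begin{thm}\label{mainthm}
Let $m\ge0$ and $T\in\G(m)$, and let $S\in\G(m+1)$ represent $T^p$. There are rational numbers $a_i,b_i$ such that for all $n\in p^{m-1}\z$,
$$
r(n,T)=\sum_{i=1}^N\big(a_i\,r(pn,S_i)+b_i\,r(p^3n,S_i)\big)+\frac{r(n,\spn(T))-r(n,\spn(\T))}2 .
$$
The two spinor genera in the last term coincide if and only if $m$ is odd or $\mathbf j(p)\in P_DJ_\q^L$.
\end{thm}

\begin{proof}
For a walk $\gamma=(K_0,\dots,K_d)$ with $K_0=T$, Proposition \ref{edge} gives
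$$
h_\gamma(n):=\sum_{j=0}^{d-1}(-1)^jh_{K_j,K_{j+1}}(n)=r(n,T)-(-1)^dr(n,K_d).
$$
By Proposition \ref{walk}, we can choose an even walk to each class $[K]$ in $\spn(T)$. Let $h^+$ be the mean of the resulting functions $h_\gamma$, with weights proportional to $1/o(K)$. Define $h^-$ in the same way from odd walks to the classes in $\spn(\T)$. Then $h^+$ and $h^-$ are admissible, and
$$
h^+(n)=r(n,T)-r(n,\spn(T)),\qquad h^-(n)=r(n,T)+r(n,\spn(\T)).
$$
Hence $r(n,T)=\frac12(h^+(n)+h^-(n))+\E(n)$. The last assertion is Proposition \ref{type}.
\end{proof}

For $m=1$, formula \eqref{m1} already displays the coefficients. For $O$-type in general, one odd walk $\gamma$ from $T$ to an isometric lattice suffices, since then $r(n,T)=\frac12h_\gamma(n)$. For $E$-type, the extra term is a difference of spinor genus means, as in \cite{jlo}; such differences are evaluated in \cite{sp3}. We do not assert that it is nonzero for every lattice of $E$-type.

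\begin{rmk}
The coefficients can also be given by a matrix formula, without choosing walks. Let $K_1,\dots,K_u$ represent the classes in $\Cspn(T)$, and let $\mathbf r$ be the column of the numbers $r(n,K_i)$. For each $j$, take an adjacent pair $K,K'$ with $(K+K')^p\simeq S_j$. By Lemma \ref{basis}, $S_j$ determines the classes of its two members. Let $\mathcal M_{ij}$ be the number of members isometric to $K_i$, and put $\mathbf h_j=h_{K,K'}(n)$. Then $\mathcal M^t\mathbf r=\mathbf h$ and $\mathbf w^t\mathbf r=\E(n)$, where $\mathbf w$ is the rational vector of weights in \eqref{extra}.

By Proposition \ref{walk}, $\mathcal M^t\mathbf x=0$ if and only if $\mathbf x$ equals a constant $c$ on $\spn(T)$ and $-c$ on $\spn(\T)$. In that case $\mathbf w^t\mathbf x=c$. So $\mathcal M$ has rank $u$ for $O$-type and rank $u-1$ for $E$-type. In both cases $\mathcal M\mathcal M^t+\mathbf w\mathbf w^t$ is positive definite, and
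$$
\mathbf r=(\mathcal M\mathcal M^t+\mathbf w\mathbf w^t)^{-1}\big(\mathcal M\mathbf h+\E(n)\,\mathbf w\big).
$$
\end{rmk}

\begin{exam}
Let $L=\langle1,1,1\rangle$, $p=3$ and $m=1$. We may take
$$
T=\langle1\rangle\perp\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad S=\langle1\rangle\perp\begin{pmatrix}2&1\\1&5\end{pmatrix}.
$$
The genus of $S$ has one class, so $A_i=B_i=3r(3n,S)$, and \eqref{m1} becomes
$$
8\,r(n,T)=9\,r(3n,S)-r(27n,S).
$$
For $n=1$ and $n=3$ this reads $8\cdot2=9\cdot4-20$ and $8\cdot12=9\cdot18-66$.
\end{exam}

The condition on $n$ in Theorem \ref{mainthm} cannot be dropped when $m=2$ \cite[Example 4.10]{jlo}. We close with relations that cover the remaining integers. Relations of this shape are given in \cite[Theorem 4.11]{jlo} for $O$-type and $m\ge3$, and the first one in part (2) is given for $m=2$ in \cite[Theorem 4.9]{jlo}.

\begin{thm}
Let $T$ and $S$ be as in Theorem \ref{mainthm}.
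\begin{enumerate}
\item For all $n\in\z$, we have $r(p^2n,T)-p\,r(n,T)\sim-2p\,\E(n)$.
\item If $m\ge2$, there are rational numbers $c_i$ and integers $d_i$ such that, for all integers $n$ prime to $p$,
$$
r(n,T)=\sum_{i=1}^Nc_i\,r(pn,S_i)+\E(n),\qquad r(pn,T)=\sum_{i=1}^Nd_i\,r(n,S_i).
$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) Lemma \ref{rec} and Proposition \ref{walk} give $t_0\sim r(n,\spn(T))$ and $t_1\sim r(n,\spn(\T))$. By \eqref{receq}, it follows that $r(p^2n,T)-pt_0\sim p(t_1-t_0)\sim-2p\,\E(n)$.

(2) On $X(n)$ the product $x_1x_2$ is a unit, so $t_0=\alpha_0(n)=u_0-t_1$ by \eqref{s1}. We may therefore repeat the proof of Theorem \ref{mainthm} with $h_{T,\T}(n)=r(pn,S)$, which gives the first formula. On $X(pn)$ we have $\ord(x_1x_2)=1$, so a vector lies in $T$ if and only if exactly one of $x_1,x_2$ is a unit. Applying \eqref{s2} to $n/p$, we get
$$
r(pn,T)=\alpha_0(pn)+\beta_0(pn)=A_0(n/p)+B_0(n/p).
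$$
This is a sum of $2p$ terms of the form $r(n,S_i)$.
\end{proof}

\end{document}
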